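\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathcal{R}}
\newcommand{\hc}{\mathsf{hc}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\RPC}{\mathsf{RPC}}
\newcommand{\tup}[1]{\langle #1\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{Freeze and Repeat:\\
A Short Proof that Restricted Prefix Cyclicity\\
Implies Chase Non-Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restricted prefix cyclicity (RPC), due to Gerlach and Carral, is a decidable
condition on sets of disjunctive existential rules. It guarantees that the
restricted chase of some database cannot terminate. The known argument unrolls
a finite list of triggers into an infinite one and shows that every copy
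remains unblockable. We give a short proof by descent instead: given a finite
model produced by the chase, we turn some of its terms into constants and
obtain another such model with fewer functional facts. We also show that the
database used in the original argument can admit a finite chase tree. The
theorem stands, and our proof supplies a database that works.
\end{abstract}

\section{Introduction}

The \emph{disjunctive chase} \cite{BMMP} extends a database until it satisfies
a given set of rules, inventing terms for existential quantifiers and branching
on disjunctions. This process may go on forever, and termination is undecidable
\cite{GM}. \emph{Cyclicity notions} certify non-termination by finding a rule
whose application leads to another application of the same kind.

\begin{example}\label{ex:intro}
Take the rule $E(x,y)\to\exists z.\,E(y,z)$, with Skolem symbol $f$. Applying
it twice to the database $\{E(c_x,c_y)\}$ gives
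\[
E(c_x,c_y),\quad E(c_y,f(c_y)),\quad E(f(c_y),f(f(c_y))).
\]
Now rename the terms $c_x$, $c_y$ and $f(c_y)$ to the constants $d$, $c_x$ and
$c_y$. Then $f(f(c_y))$ becomes $f(c_y)$, and we get
\[
E(d,c_x),\quad E(c_x,c_y),\quad E(c_y,f(c_y)).
\]
The second application has turned into the first, on a larger database, and
one fact fewer contains a function symbol.
\end{example}

The main theorem of Gerlach and Carral \cite[Theorem~4]{RPC} says that every
\emph{restricted prefix-cyclic} (RPC) rule set has a database without finite
restricted chase trees. The RPC check finds a list of triggers that leads from
one application of a rule to a second one, and tests that none of these
triggers can be blocked. Most of the original proof is spent on showing that
all later repetitions of the list pass this test too.

We never test a repetition. The test is sound for \emph{every} database, so we
may rename the chase as in Example~\ref{ex:intro} and use the original list
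again. In a finite model this cannot go on forever. Our contributions are
\textit{(i)} a self-contained proof of the theorem along these lines, and
\textit{(ii)} a counterexample to one step of the original proof, which our
argument avoids. The sections cover the following:

\begin{enumerate}
\item[S3.] Soundness of the \emph{unblockability} test.
\item[S4.] \emph{Freezing}, which turns derived terms into constants.
\item[S5.] The definition of RPC, the descent, and the theorem.
\item[S6.] Earlier work, and why the starting database has to change.
\end{enumerate}

\section{Preliminaries}

We work in the setting of \cite{RPC}. Terms are built from variables,
constants and function symbols. A term of the form $f(\vec s)$ is
\emph{functional}, and so is a fact with such an argument. A term \emph{occurs}
in a fact if it is a subterm of one of its arguments.

A \emph{rule} is a formula $\beta\to\bigvee_{i=1}^{k}\exists\vec y_i.\,\eta_i$,
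where the \emph{body} $\beta$ and the $\eta_i$ are non-empty conjunctions of
atoms without constants or function symbols. Its \emph{frontier} $\vec x$ lists
the body variables that occur in some $\eta_i$. It is a \emph{datalog} rule if
$k=1$ and $\vec y_1$ is empty. To \emph{skolemise} $\eta_i$, replace each
$y\in\vec y_i$ by $f_y(\vec x)$, where the symbol $f_y$ is private to this
rule, disjunct and variable. We fix a finite rule set $\R$; all rules,
predicates and function symbols below come from $\R$ and its skolemisation.

We set aside a \emph{reserved} constant $\star$ and a reserved constant
$\star_f$ for each function symbol $f$. A ground term without reserved
constants is \emph{ordinary}; there are countably infinitely many ordinary
constants. A \emph{database} is a finite set of facts over ordinary constants.

A \emph{trigger} $\lambda=\tup{\psi,\tau}$ consists of a rule $\psi$ and a map
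$\tau$ from its body variables to ground terms. The terms $\tau(\vec x)$ are
its \emph{frontier values}, and $\out_i(\lambda)$ is the skolemised $\eta_i$
instantiated by $\tau$. The trigger is \emph{loaded} for a fact set $F$ if
$\beta\tau\subseteq F$. It is \emph{obsolete} for $F$ if
$\eta_i\tau'\subseteq F$ for some $i$ and some extension $\tau'$ of $\tau$;
this depends only on the rule and the frontier values. We call $F$ a
\emph{model} if every trigger loaded for $F$ is obsolete for $F$.

A function $g$ on ground terms acts on facts argument by argument, and on
triggers by $g\tup{\psi,\tau}=\tup{\psi,g\circ\tau}$. Since rules contain no
constants or function symbols, we have:
\begin{enumerate}
\item[(P1)] If $\lambda$ is loaded (obsolete) for $F$, then $g\lambda$ is
loaded (obsolete) for $g(F)$.
\item[(P2)] If $g$ is injective, then the converses hold, and every trigger
loaded for $g(F)$ has the form $g\lambda$. In particular, $F$ is a model if and
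only if $g(F)$ is.
\end{enumerate}

\paragraph{Restricted Chase}
A \emph{chase tree} for $\tup{\R,D}$ is a tree labelled with fact sets, whose
root is labelled with the database $D$. At an inner vertex with label $F$, some
trigger $\lambda$ that is loaded and not obsolete for $F$ is applied: there is
one child for each disjunct $i$, labelled with $F\cup\out_i(\lambda)$. Leaves
are labelled with models. In \cite{RPC}, chase trees must also be fair and give
priority to datalog rules. Our proof works with or without these requirements.
The set $\R$ \emph{never-terminates} if there is a database $D$ such that all
chase trees for $\tup{\R,D}$ are infinite.

\paragraph{Derivations}
A \emph{head-choice} \cite{DMFA} selects one disjunct of every rule. We fix a
head-choice $\hc$ and write $\out(\lambda)$ for the output of the selected
disjunct. The \emph{Skolem terms} of $\lambda=\tup{\psi,\tau}$ are the terms
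$f_y(\tau(\vec x))$ with $y$ an existential variable of that disjunct.

\begin{definition}
A \emph{derivation} is a finite sequence $F_0,\dots,F_m$ in which $F_0$ is a
database and $F_i=F_{i-1}\cup\out(\mu_i)$ for some trigger $\mu_i$ loaded for
$F_{i-1}$. A fact set is \emph{derivable} if it ends some derivation.
\end{definition}

Derivations may start from any database and may use obsolete triggers.
Derivable sets are finite and contain only ordinary terms. If $\mu$ is loaded
for $F$, then its frontier values occur in $F$. Hence:
\begin{enumerate}
\item[(P3)] If $\mu$ is loaded for $F$, then every term that occurs in
$\out(\mu)$ but not in $F$ is a Skolem term of $\mu$.
\end{enumerate}

\section{Unblockable Triggers}

The test of \cite{RPC} over-approximates what can be derived without producing
the output of a trigger $\lambda$. It keeps the terms on which $\lambda$
depends and merges the others into reserved constants.

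A constant has no \emph{birth facts}. Those of $f_y(\vec s)$ are the birth
facts of the terms in $\vec s$, together with the skolemised disjunct of $y$
with its frontier instantiated by $\vec s$. The birth facts of a trigger are
those of its frontier values. The \emph{skeleton} $S_\lambda$ consists of the
frontier values of $\lambda$ and all terms that occur in its birth facts. It is
closed under subterms.

\begin{definition}[{\cite[Definitions~8 and~9]{RPC}}]
For a trigger $\lambda$, let $h_\lambda$ fix every term in $S_\lambda$ and
every $\star_f$, send each functional term $f(\vec s)\notin S_\lambda$ to
$\star_f$, and send all remaining constants to $\star$. Let $O_\lambda$ be the
least fact set that includes
\begin{enumerate}
\item[\textup{(O1)}] all facts whose arguments are constants in
$S_\lambda\cup\{\star\}$,
\item[\textup{(O2)}] the birth facts of $\lambda$, and
\item[\textup{(O3)}] $h_\lambda(\out(\mu))$ for every trigger $\mu$ loaded for
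$O_\lambda$ with $\out(\mu)\neq\out(\lambda)$.
\end{enumerate}
The trigger $\lambda$ is \emph{uc-unblockable} if its rule is datalog or it is
not obsolete for $O_\lambda$.
\end{definition}

We need only the following property of this test. The idea of the proof is that
of \cite[Lemmas~1--3]{RPC}.

\begin{lemma}\label{lem:sound}
If a uc-unblockable trigger $\lambda$ is loaded for a derivable model $M$, then
$\out(\lambda)\subseteq M$.
\end{lemma}

\begin{proof}
As $M$ is a model, $\lambda$ is obsolete for $M$. For a datalog rule this is
the claim. Otherwise, suppose that $\out(\lambda)\nsubseteq M$, and drop the
subscript from $h_\lambda$, $S_\lambda$ and $O_\lambda$. No reserved constant
occurs in $S$ or in $\out(\lambda)$. The map $h$ is idempotent, fixes $S$, and
sends every term outside $S$ to a reserved constant.

We show $h(F_i)\subseteq O$ along a derivation $F_0,\dots,F_m$ of $M$. For
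$i=0$, this is (O1). If $h(F_{i-1})\subseteq O$ and $\mu$ is the trigger of
step $i$, then $h\mu$ is loaded for $O$ by (P1). Moreover:
\begin{enumerate}
\item[(a)] $\out(h\mu)\neq\out(\lambda)$. Otherwise, $\out(h\mu)$ contains no
reserved constant, so $h$ fixes every frontier value of $\mu$ that is
substituted into the selected skolemised disjunct. Then
$\out(\lambda)=\out(h\mu)=\out(\mu)\subseteq M$, contrary to our assumption.
\item[(b)] $h(\out(h\mu))=h(\out(\mu))$. At positions of frontier variables,
this is idempotence. At the other positions, we compare $h(f(h(\vec s)))$ with
$h(f(\vec s))$, where $\vec s$ lists the frontier values of $\mu$. If all of
$\vec s$ lies in $S$, then $h(\vec s)=\vec s$. If not, then $\vec s$ and
$h(\vec s)$ each have an entry outside $S$. Since $S$ is closed under subterms,
both sides are then $\star_f$.
\end{enumerate}
So (O3) gives $h(\out(\mu))\subseteq O$, which completes the induction.

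By (P1), $h\lambda$ is obsolete for $h(M)\subseteq O$. It has the same frontier
values as $\lambda$, so $\lambda$ is obsolete for $O$. This contradicts
uc-unblockability.
\end{proof}

\section{Freezing Derivations}

We now define the renaming seen in Example~\ref{ex:intro}.

\begin{definition}
Let $G$ be derivable, and let $X$ consist of the ordinary constants and the
terms that occur in $G$. A \emph{freezing} of $G$ is a function $\varphi$ on
ordinary terms that maps $X$ injectively to ordinary constants and satisfies
$\varphi(f(\vec s))=f(\varphi(\vec s))$ whenever $f(\vec s)\notin X$.
\end{definition}

Since $G$ is finite, any injective assignment of ordinary constants to some of
its terms extends to a freezing. Note that $\varphi(G)$ is a database.

\begin{lemma}\label{lem:freeze}
Every freezing $\varphi$ of a derivable set $G$ is injective. For every trigger
$\mu$ over ordinary terms,
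\[
\out(\mu)\subseteq G\qquad\text{or}\qquad
\varphi(\out(\mu))=\out(\varphi\mu).
\]
\end{lemma}

\begin{proof}
Let $\varphi(s)=\varphi(t)$. If this term is a constant, then $s,t\in X$ and so
$s=t$. Otherwise, $s$ and $t$ have the same outer function symbol and their
arguments have equal images, so $s=t$ by induction on $s$.

If no Skolem term of $\mu$ occurs in $G$, then the equation holds by the
definition of $\varphi$. If one does, consider the step at which it first
appears in a derivation of $G$. By (P3), it is also a Skolem term of the
trigger $\mu'$ of that step. A Skolem term determines the rule and the frontier
values, so $\out(\mu)=\out(\mu')\subseteq G$.
\end{proof}

\section{Never-Termination by Descent}

Assign a distinct ordinary constant $c_x$ to each variable $x$. For a rule
$\rho$, let $\lambda_\rho$ be the trigger with $\rho$ that maps each body
variable $x$ to $c_x$. The \emph{rule-database} $D_\rho$ is the body of $\rho$
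under this map, and we put $G_\rho=D_\rho\cup\out(\lambda_\rho)$. A term
$f(\vec s)$ is \emph{$\rho$-cyclic} if $f$ is a Skolem symbol of $\rho$ that
also occurs in $\vec s$.

\begin{definition}[{\cite[Definition~14]{RPC}}]\label{def:rpc}
A trigger $\tup{\psi,\tau}$ is \emph{admissible} for $\rho$ if
\begin{itemize}
\item no term in the range of $\tau$ has a function symbol nested within
itself,
\item it is uc-unblockable, and
\item $\tau$ is injective in case $\psi=\rho$.
\end{itemize}
Let $\RPC(\R,\hc,\rho)$ be the least superset of $G_\rho$ that includes the
output of every admissible trigger loaded for it. The set $\R$ is \emph{RPC}
if a $\rho$-cyclic term occurs in $\RPC(\R,\hc,\rho)$ for some head-choice
$\hc$ and some $\rho\in\R$.
\end{definition}

The next lemma is the core of our proof.

\begin{lemma}\label{lem:descent}
If a $\rho$-cyclic term occurs in $\RPC(\R,\hc,\rho)$, then no derivable model
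includes $G_\rho$.
\end{lemma}

\begin{proof}
Let $t$ be such a term. There are sets $G_0=G_\rho$ and
$G_i=G_{i-1}\cup\out(\lambda_i)$ for $1\le i\le n$, with $\lambda_i$ admissible
and loaded for $G_{i-1}$, such that $t$ first occurs in $G_n$. Here $n\geq1$,
since $G_\rho$ has no nested function symbols. Put $G=G_{n-1}$, which is
derivable from $D_\rho$. By (P3), $t$ is a Skolem term of $\lambda_n$. Hence
$\lambda_n=\tup{\rho,\sigma}$ with $\sigma$ injective. The arguments of $t$
occur in $G$, so $G$ contains a functional fact.

As $\sigma$ is injective, there is a freezing $\varphi$ of $G$ with
$\varphi(\sigma(x))=c_x$ for all body variables $x$ of $\rho$. Thus
$\varphi\lambda_n=\lambda_\rho$ and $D_\rho\subseteq\varphi(G)$. Since $t$ does
not occur in $G$, we have $\out(\lambda_n)\nsubseteq G$, and
Lemma~\ref{lem:freeze} gives $\varphi(\out(\lambda_n))=\out(\lambda_\rho)$.
Therefore $G_\rho\subseteq\varphi(G_n)$.

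Suppose that some derivable model includes $G_\rho$, and choose one, $M$, with
as few functional facts as possible. Applying Lemma~\ref{lem:sound} to
$\lambda_1,\dots,\lambda_n$ in turn gives $G_n\subseteq M$. Now consider
$\varphi(M)$.
\begin{itemize}
\item It is a model by (P2), and it includes $\varphi(G_n)\supseteq G_\rho$.
\item It is derivable. Take a derivation $F_0,\dots,F_m$ of $M$ with triggers
$\mu_i$. The sets $\varphi(F_i\cup G)$ start with a database and end with
$\varphi(M)$. By Lemma~\ref{lem:freeze}, step $i$ either adds nothing or adds
$\out(\varphi\mu_i)$, and $\varphi\mu_i$ is loaded by (P1).
\item It has fewer functional facts than $M$. Indeed, $\varphi$ keeps
function-free facts function-free, and it also makes the functional facts of
$G\subseteq M$ function-free.
\end{itemize}
This contradicts the choice of $M$.
\end{proof}

It remains to find a database whose chase starts from a copy of $G_\rho$. Let
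$D_\rho^+$ consist of the atoms in the body and in the selected disjunct of
$\rho$, with every variable $x$, existential or not, replaced by $c_x$.

\begin{theorem}\label{thm:main}
Every RPC rule set never-terminates. More precisely, if a $\rho$-cyclic term
occurs in $\RPC(\R,\hc,\rho)$, then all chase trees for $\tup{\R,D_\rho^+}$ are
infinite.
\end{theorem}

\begin{proof}
Take a freezing $\varphi$ of $G_\rho$ that fixes the constants of $D_\rho$ and
sends each Skolem term $f_y(\vec c)$ of $\lambda_\rho$ to $c_y$. Then
$\varphi(G_\rho)=D_\rho^+$. Suppose that $\tup{\R,D_\rho^+}$ has a finite chase
tree. Following the selected disjuncts from the root to a leaf, we meet labels
$F_0=D_\rho^+,F_1,\dots,F_m$, where $F_m$ is a model.

We claim that $F_i=\varphi(H_i)$ for some derivable $H_i\supseteq G_\rho$. Put
$H_0=G_\rho$. Given $H_{i-1}$, by (P1) and (P2) the trigger applied to
$F_{i-1}$ has the form $\varphi\mu$, with $\mu$ loaded and not obsolete for
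$H_{i-1}$. In particular, $\out(\mu)\nsubseteq G_\rho$. So
$\varphi(\out(\mu))=\out(\varphi\mu)$ by Lemma~\ref{lem:freeze}, and we can take
$H_i=H_{i-1}\cup\out(\mu)$.

By (P2), $H_m$ is a model. This contradicts Lemma~\ref{lem:descent}.
\end{proof}

\section{Related Work}

Unblockable triggers were introduced by Carral, Dragoste and Kr\"otzsch
\cite{RMFA}. Head-choices come from Gerlach and Carral's work on the Skolem
chase \cite{DMFA}. The definition of RPC, the statement that it implies
never-termination, and the idea of Lemma~\ref{lem:sound} belong to \cite{RPC}.
The set $O_\lambda$ combines Marnette's critical instance \cite{Marnette} with
one constant per existential variable, as in model-summarising acyclicity
\cite{MFA}. Treating variables or nulls as constants is a classical device,
familiar from canonical databases \cite{CM}. Suffixes of a chase are treated as
derivations in their own right in Gerlach's Lean library \cite{Lean}. Our
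addition is the descent of Lemma~\ref{lem:descent}.

The only earlier proof that we know of is the one in \cite{RPC}. Besides the
soundness of the test, it has four parts:
\begin{enumerate}
\item Uc-unblockability is preserved by \emph{reversible} constant mappings, a
technique from \cite{DMFA}. This is shown by a case analysis on birth facts and
a simulation between two over-approximations (Lemma~4 there).
\item Iterating a constant mapping $g$ turns a finite prefix into an infinite
sequence of triggers that every chase tree must follow (Theorems~1 and~3).
\item The mapping $g$ is reversible on the skeleton of every trigger in that
sequence (claim~(A) in the proof of Theorem~4).
\item The first trigger $\lambda_\rho$ cannot be blocked in the chase of
$D_\rho$ (claim~(B) in the same proof).
\end{enumerate}
None of these is needed above. In fact, claim~(B) is false in general, and so
is the conclusion drawn from it that $\tup{\R,D_\rho}$ has no finite chase
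tree. This is why Theorem~\ref{thm:main} uses $D_\rho^+$.

\begin{example}\label{ex:counter}
Let $\R$ consist of the following rules, let $\rho$ be \eqref{r1}, and let
$\hc$ select all first disjuncts.
\begin{align}
A(x)\land E(x,z)\land W(z,w)
  &\to\big(\exists y.\,K(z,y)\land B(x)\big)\lor B(x)\label{r1}\\
K(z,y)\land W(z,w)
  &\to\big(\exists u.\,A(u)\land P(u,w,y)\big)\lor K(w,y)\label{r2}\\
A(x)&\to\exists v.\,E(x,v)\land W(v,v)\label{r3}\\
P(u,w,y)\land E(u,v)&\to W(v,w)\label{r4}
\end{align}
Put $r=f_y(c_x,c_z)$, $p=f_u(c_w,r)$ and $q=f_v(p)$. The set $G_\rho$ consists
of $A(c_x)$, $E(c_x,c_z)$, $W(c_z,c_w)$, $K(c_z,r)$ and $B(c_x)$. The following
triggers are loaded one after another:
\[
\begin{array}{l@{\qquad}l}
\lambda_1=\tup{\eqref{r2},[z/c_z,\,y/r,\,w/c_w]}
  &\text{adds } A(p),\ P(p,c_w,r),\\
\lambda_2=\tup{\eqref{r3},[x/p]}
  &\text{adds } E(p,q),\ W(q,q),\\
\lambda_3=\tup{\eqref{r4},[u/p,\,w/c_w,\,y/r,\,v/q]}
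  &\text{adds } W(q,c_w),\\
\lambda_4=\tup{\eqref{r1},[x/p,\,z/q,\,w/c_w]}
  &\text{adds } K(q,f_y(p,q)),\ B(p).
\end{array}
\]
They are uc-unblockable, because $\lambda_3$ is datalog and:
\begin{itemize}
\item In $O_{\lambda_1}$, the only fact $K(\cdot,r)$ is $K(c_z,r)$. A fact
$P(\cdot,c_w,r)$ could only come from a trigger with the output of $\lambda_1$,
which (O3) excludes.
\item In $O_{\lambda_2}$, a fact $E(p,\cdot)$ could only come from $\lambda_2$
itself.
\item In $O_{\lambda_4}$, the only fact $E(p,\cdot)$ is $E(p,q)$. So $B(p)$,
which both disjuncts require, could only come from a trigger with the output of
$\lambda_4$.
\end{itemize}
The other two admissibility conditions hold by inspection. Hence the
$\rho$-cyclic term $f_y(p,q)$ occurs in $\RPC(\R,\hc,\rho)$.

Nevertheless, $\tup{\R,D_\rho}$ has a finite chase tree. First apply \eqref{r3}
to $c_x$, which adds $E(c_x,a)$ and $W(a,a)$ for $a=f_v(c_x)$. Then apply
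$\mu=\tup{\rho,[x/c_x,z/a,w/a]}$. Both children contain $B(c_x)$, and the first
also contains $K(a,f_y(c_x,a))$. Both are models: the only $A$-fact is
$A(c_x)$, and the only possible match for \eqref{r2} maps $z$ and $w$ to $a$,
so it satisfies the second disjunct. No $P$-fact appears, so the priority of
datalog rules is respected.
\end{example}

The argument for claim~(B) assumes that a trigger whose output differs from
that of $\lambda_\rho$ still has a different output after $g$ is applied. In
Example~\ref{ex:counter}, $g$ substitutes $p$ for $c_x$ and $q$ for $c_z$. Thus
$g(a)=f_v(p)=g(c_z)$, and the images of $\mu$ and $\lambda_\rho$ have the same
output. A freezing is injective, so it cannot merge terms in this way.

\section{Conclusions and Future Work}

We have \textit{(i)} proved that RPC implies never-termination, using the
soundness of the unblockability test, one renaming lemma and a minimal
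counterexample, and \textit{(ii)} shown that the rule-database is not always a
witness, whereas $D_\rho^+$ is. The variants $\mathrm{RPC}_s$ and DRPC of
\cite{RPC} imply RPC, so the results about them rest on
Theorem~\ref{thm:main} as well.

\paragraph{Stronger Tests}
Our proof never uses the first condition of Definition~\ref{def:rpc}, which
only keeps the check finite. It uses the third condition only for the last
trigger $\lambda_n$, and the second only through Lemma~\ref{lem:sound}. Any
test that satisfies Lemma~\ref{lem:sound} can therefore replace
uc-unblockability, with no need to prove that it is preserved by constant
mappings. Tests that exploit the priority of datalog rules are not covered by
this remark, since our derivations ignore that priority. We leave open whether
the descent can be adapted to them.

\end{document}
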